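\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathsf E}
\providecommand{\prob}{\mathsf P}
\providecommand{\e}{\mathrm e}
\providecommand{\Ric}{\mathrm{Ric}}
\providecommand{\Ad}{\mathrm{Ad}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\title{Ehrhard and Brunn--Minkowski inequalities for Brownian motion on Lie groups and manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Two kinds of spaces appear in this article. We write $M$ for a complete connected Riemannian manifold, and $G$ for a connected Lie group with a bi-invariant metric, for instance $\R^n$ or any compact connected Lie group. In both cases $n$ is the dimension, $d$ is the distance and $P_t=\e^{t\Delta/2}$ is the heat semigroup. A Brownian motion \emph{of speed $a$} is a diffusion with generator $\frac{a^2}{2}\Delta$. The principal Dirichlet eigenvalue of a non-empty open set $A$ is
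\[
\lambda(A)=\inf\left\{\int|\nabla u|^2\;:\;u\in\mathcal C_c^\infty(A),\ \int u^2=1\right\}.
\]
We let $j_n^2$ be the principal eigenvalue of the unit ball of $\R^n$, and $\Phi$ the standard Gaussian distribution function.

Borell~\cite{borell00} discovered that the Pr\'ekopa--Leindler inequality can be proved by adding two Brownian motions that have the same noise and different drifts. His argument takes place in finite time and on the space of paths. For this reason it also gives the inequality of Brascamp and Lieb~\cite{bl} (see also~\cite{colesanti})
\begin{equation}\label{eq:bl}
\lambda(A+B)^{-1/2}\geq\lambda(A)^{-1/2}+\lambda(B)^{-1/2},\qquad A,B\subset\R^n .
\end{equation}
The heat equation later led Borell~\cite{borell03,borell08} to the final form of Ehrhard's inequality~\cite{ehrhard}, the sharp Brunn--Minkowski inequality of Gauss space. If $\gamma_a$ is the centered Gaussian measure with covariance $a^2I_n$ and $|a-b|\leq c\leq a+b$, it reads
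\begin{equation}\label{eq:ehr}
c\,\Phi^{-1}(\gamma_c(A+B))\geq a\,\Phi^{-1}(\gamma_a(A))+b\,\Phi^{-1}(\gamma_b(B)).
\end{equation}

Lehec~\cite{lehec} carried Borell's variational formula over to manifolds. He asked whether it can yield the Riemannian Pr\'ekopa--Leindler inequality of Cordero-Erausquin, McCann and Schmuckenschl\"ager~\cite{cms}, and he identified the obstacle: taking geodesic midpoints destroys the Brownian property. In finite time this obstacle cannot be removed. We check in Section~\ref{sec:mid} that the midpoint inequality for heat kernel measures is false as soon as one sectional curvature is positive.

Our purpose is to show that Borell's finite-time theory, including~\eqref{eq:bl} and~\eqref{eq:ehr}, does hold in positive curvature, with no loss in the constants, once midpoints are replaced by a suitable addition. On $G$ this is the product set $AB=\{xy:x\in A,\,y\in B\}$. We prove that
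\begin{equation}\label{eq:ehrG}
c\,\Phi^{-1}(\gamma_c(AB))\geq a\,\Phi^{-1}(\gamma_a(A))+b\,\Phi^{-1}(\gamma_b(B))
\end{equation}
for all Borel sets and the same range of $a,b,c$, where $\gamma_a$ is now the law at time $1$ of the Brownian motion of speed $a$ started at the identity. The same is true for the law of the whole trajectory, paths being multiplied pointwise (Theorems~\ref{thm:main} and~\ref{thm:path}). For arbitrary non-empty open subsets of $G$ we obtain
\begin{equation}\label{eq:eigG}
\lambda(AB)^{-1/2}\geq\lambda(A)^{-1/2}+\lambda(B)^{-1/2}.
\end{equation}
On a manifold without symmetry one can still add a ball to a set, by forming $A_r=\{z:d(z,A)<r\}$. We prove Ehrhard and Pr\'ekopa--Leindler inequalities for this operation under any lower bound on the Ricci curvature. When $\Ric\geq0$ they give, for every non-empty open set $A$ and every $r>0$,
\begin{equation}\label{eq:eigM}
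\lambda(A_r)^{-1/2}\geq\lambda(A)^{-1/2}+\frac r{j_n}.
\end{equation}
Cheng's comparison theorem~\cite{cheng} for $\Ric\geq0$ is the limit case where $A$ shrinks to a point. Among smooth bounded domains, equality in~\eqref{eq:eigM} holds only for flat balls, and equality in~\eqref{eq:eigG} only for sets that come from the abelianization of $G$ (Theorem~\ref{thm:eq}). Borell's inequality for mean exit times~\cite{borell85} extends to both settings as well (Theorem~\ref{thm:exit}).

Let us compare this with earlier work. The curved Brunn--Minkowski inequalities that we know of are about volume. This is the case for~\cite{cms}, for the horocyclic inequality of Assouline and Klartag~\cite{ak}, who also change the addition, and for the growth of Haar measure in compact groups, from Kemperman~\cite{kemperman} to Jing, Tran and Zhang~\cite{jtz} and Machado~\cite{machado}. Inequalities of Ehrhard type were recently obtained for convex sets and Cauchy-type measures on $\R^n$ by Huang, Tang and Wang~\cite{htw}, while Kolesnikov and Milman~\cite{km} observed that Ehrhard's inequality does not follow from the condition $CD(1,\infty)$. On manifolds, the closest result is the isoperimetric Harnack inequality of Bakry, Gentil and Ledoux~\cite{bgl}, which corresponds to the degenerate case $b=0$ of Theorem~\ref{thm:main}. We are not aware of earlier versions of~\eqref{eq:ehrG} or~\eqref{eq:eigG} on a non-abelian group, nor of~\eqref{eq:eigM}.

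The analytic scheme of the proofs is Borell's, see also Barthe and Huet~\cite{bh}, and it is related to the concavity maximum principle of Korevaar~\cite{korevaar}. Parallel couplings of Brownian motions with different speeds were used by Kuwada~\cite{kuwada}. The new ingredient is geometric, and is contained in Lemmas~\ref{lem:prod} and~\ref{lem:contact}.

\section{Pr\'ekopa--Leindler inequality on a Lie group}\label{sec:pl}
We begin with the case where Borell's argument can be run as it stands. Fix a finite horizon $T$, and a standard Brownian motion $(W_t)$ in the Lie algebra $\mathfrak g$, relative to some filtration. A drift is an adapted, absolutely continuous process $U$ with $U_0=0$ such that $\|U\|^2=\int_0^T|\dot U_t|^2\,dt$ has finite expectation. The formula of Bou\'e and Dupuis~\cite{bd}, in the form used in~\cite{lehec}, states that for every bounded measurable functional $F$
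\begin{equation}\label{eq:bd}
\log\E\left[\e^{F(W)}\right]=\sup_U\,\E\left[F(W+U)-\tfrac12\|U\|^2\right].
\end{equation}

Being the product of a compact group and a vector space, $G$ is a matrix group, and we use matrix notation. The \emph{left} and \emph{right developments} of a continuous semimartingale $S$ in $\mathfrak g$ are the solutions of the linear Stratonovich equations
\[
dX=X\,(\circ\,dS),\qquad dY=(\circ\,dS)\,Y .
\]
Let $(e_i)$ be an orthonormal basis of $\mathfrak g$. The Laplacian is the sum of the squares of the corresponding left-invariant fields, and also of the right-invariant ones. So both developments of $aW$ are Brownian motions of speed $a$. By~\cite[Lemma~1]{lehec}, the solution map of either equation sends $W+U$ to the development of $a(W+U)$. Hence~\eqref{eq:bd} applies to functionals of these developments.

\begin{lem}\label{lem:prod}
Let $a,b>0$, let $c=a+b$ and let $U,V$ be drifts. Let $X$ be a left development of $a(W+U)$ and $Y$ a right development of $b(W+V)$. Then $XY$ is a left development of $c(\widetilde W+\widetilde U)$, where $\widetilde W$ is a standard Brownian motion for the same filtration and $\widetilde U$ is a drift such that
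\[
c\,\|\widetilde U\|^2\leq a\,\|U\|^2+b\,\|V\|^2 .
\]
\end{lem}
\begin{proof}
Put $Z=XY$ and $R=(aU+bV)/c$. The two noises enter side by side, between $X$ and $Y$, so they add up:
\[
dZ=c\,X\,\bigl(\circ\,d(W+R)\bigr)\,Y=c\,Z\,\bigl(\Ad_{Y^{-1}}\circ d(W+R)\bigr).
\]
Since $d(\Ad_{Y^{-1}}e_i)=b\,\Ad_{Y^{-1}}[e_i,\circ\,d(W+V)]$, the It\^o correction in the integral $\int\Ad_{Y^{-1}}\circ dW$ is $\frac b2\sum_i\int\Ad_{Y^{-1}}[e_i,e_i]\,dt=0$. The map $\Ad_{Y^{-1}}$ is orthogonal. Therefore $\widetilde W=\int\Ad_{Y^{-1}}\,dW$ is a Brownian motion, by L\'evy's theorem, and $\widetilde U=\int\Ad_{Y^{-1}}\,dR$ has the same norm as $R$. The bound follows from the convexity of the squared norm.
\end{proof}

\begin{thm}\label{thm:pl}
Let $c=a+b$ and let $X,Y,Z$ be Brownian motions on $G$ of speeds $a,b,c$, started from $x$, $y$ and $xy$. If $F_1,F_2,F_3$ are non-negative measurable functionals on $\mathcal C([0,T];G)$ with $F_3(vw)^c\geq F_1(v)^aF_2(w)^b$ for all paths $v,w$, then
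\[
\E[F_3(Z)]^c\geq\E[F_1(X)]^a\;\E[F_2(Y)]^b .
\]
\end{thm}
\begin{proof}
The hypothesis is preserved if we truncate the three functionals from above at the same level. It is then preserved if we truncate $F_1,F_2$ from below at $\varepsilon$, and $F_3$ at a suitable level tending to $0$ with $\varepsilon$. So we may assume that each $\log F_i$ is bounded. Given drifts $U,V$, let $X^U,Y^V$ be the developments of Lemma~\ref{lem:prod}, started from $x$ and $y$. Formula~\eqref{eq:bd} for $\widetilde W$ gives
\[
\begin{split}
c\log\E[F_3(Z)]&\geq c\,\E\left[\log F_3(X^UY^V)-\tfrac12\|\widetilde U\|^2\right]\\
&\geq a\,\E\left[\log F_1(X^U)-\tfrac12\|U\|^2\right]+b\,\E\left[\log F_2(Y^V)-\tfrac12\|V\|^2\right].
\end{split}
\]
Take the supremum over $U$ and $V$ and use~\eqref{eq:bd} twice more.
\end{proof}

\begin{rem}
Let $p_t$ be the heat kernel based at the identity and put $q_a=a^np_{a^2}$. Applying the theorem at time $1$ to balls of radii $a\varepsilon,b\varepsilon,c\varepsilon$ and letting $\varepsilon\to0$, we find that $q_{a+b}(xy)^{a+b}\geq q_a(x)^a\,q_b(y)^b$ for all $x,y\in G$.
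\end{rem}

\section{Ehrhard's inequality}\label{sec:ehr}
From now on we treat groups and manifolds together. Fix $a,b,c>0$ such that
\[
|a-b|\leq c\leq a+b,
\]
and write $(a_1,a_2,a_3)=(a,b,c)$ when convenient. We consider three spaces $E_i$, three generators $L_i$ and a closed set $\Gamma\subset E_1\times E_2\times E_3$, of one of the following two types.
\begin{itemize}
\item[(G)] $E_1=E_2=E_3=G$, $L_i=\frac{a_i^2}2\Delta$, and $\Gamma=\{(x,y,z):z=xy\}$.
\item[(M)] $E_1=E_3=M$, where $\Ric\geq\kappa$ for some $\kappa\in\R$, $E_2=\R^n$, and
\[
\Gamma=\{(x,y,z):d(x,z)\leq|y|\}.
\]
The generators are $L_1=\frac{a^2}2\Delta$, $L_3=\frac{c^2}2\Delta$ and
\[
L_2=\frac{b^2}2\Delta-\frac\theta2\langle y,\nabla\rangle,\qquad\theta=\kappa\left(\frac{a^2+c^2}2-\frac{b^2}6\right).
\]
\end{itemize}
Let $(P^i_t)$ be the semigroup generated by $L_i$. In both cases it is conservative, it is strongly continuous on the continuous functions vanishing at infinity, and it has a smooth kernel. For $M$, see~\cite[Chapter~4]{hsu}. We use the convention $\infty-\infty=-\infty$.

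\begin{thm}\label{thm:main}
Let $\Psi=\Phi^{-1}$, or let $\Psi=\log$ and assume that $c=a+b$. In either case \emph{(G)} or \emph{(M)}, let $f_i\colon E_i\to[0,1]$ be Borel functions such that
\begin{equation}\label{eq:hyp}
c\,\Psi(f_3(z))\geq a\,\Psi(f_1(x))+b\,\Psi(f_2(y))\qquad\text{for all }(x,y,z)\in\Gamma .
\end{equation}
Then for every $t>0$ the functions $P^1_tf_1$, $P^2_tf_2$, $P^3_tf_3$ satisfy~\eqref{eq:hyp} too.
\end{thm}

The geometry enters only through the next lemma, an infinitesimal counterpart of Lemma~\ref{lem:prod}.

\begin{lem}\label{lem:contact}
Let $\phi_1,\phi_2,\phi_3$ be smooth near $x,y,z$ respectively. Assume that the restriction to $\Gamma$ of $(x',y',z')\mapsto\phi_1(x')+\phi_2(y')-\phi_3(z')$ has a local maximum at $(x,y,z)$. Then
\[
|\nabla\phi_1(x)|=|\nabla\phi_2(y)|=|\nabla\phi_3(z)|,\qquad L_1\phi_1(x)+L_2\phi_2(y)\leq L_3\phi_3(z).
\]
\end{lem}
\begin{proof}
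Choose $\alpha,\beta\in\R^2$ with $|\alpha|=a$, $|\beta|=b$ and $|\alpha+\beta|=c$. In each case below we identify the three tangent spaces isometrically with a single Euclidean space, with orthonormal basis $(e_i)$. We let $S_1,S_2,S_3$ be the three Hessians and put
\[
S(\xi,\eta)=S_1(\xi,\xi)+S_2(\eta,\eta)-S_3(\xi+\eta,\xi+\eta).
\]
Then
\begin{equation}\label{eq:trace}
\sum_{k=1}^2\sum_{i=1}^nS(\alpha_ke_i,\beta_ke_i)=a^2\Delta\phi_1+b^2\Delta\phi_2-c^2\Delta\phi_3 .
\end{equation}

\emph{Case} (G). By bi-invariance, the maps $\xi\mapsto x\e^\xi$, $\eta\mapsto\e^\eta y$ and $\zeta\mapsto x\e^\zeta y$ are normal coordinates at $x$, $y$ and $z$, all defined on $\mathfrak g$. The function
\[
(\xi,\eta)\mapsto\phi_1(x\e^\xi)+\phi_2(\e^\eta y)-\phi_3(x\e^\xi\e^\eta y)
\]
has a local maximum at $0$, and $\log(\e^\xi\e^\eta)=\xi+\eta+\frac12[\xi,\eta]$ up to cubic terms. At first order, the three gradients are equal to the same vector $p$. At second order,
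\begin{equation}\label{eq:QG}
Q(\xi,\eta):=S(\xi,\eta)-\langle p,[\xi,\eta]\rangle\leq0 .
\end{equation}
The bracket vanishes on collinear pairs, so~\eqref{eq:trace} is non-positive.

\emph{Case} (M). If $d(x,z)<|y|$ the maximum is unconstrained. Then the gradients vanish and $S\leq0$, which is enough. If $y=0$ then $x=z$ and we identify $T_xM$ with $\R^n$. For collinear $\xi,\eta$ the point $(\exp_x\xi,\eta,\exp_x(\xi+\eta))$ lies in $\Gamma$. Hence the gradients coincide and $S\leq0$ on collinear pairs. This is again enough, because the drift of $L_2$ vanishes at $0$.

Suppose now that $d(x,z)=|y|>0$. Let $(\omega_s)_{0\leq s\leq1}$ be a minimizing geodesic from $x$ to $z$, and let $\Pi_s\colon\R^n\to T_{\omega_s}M$ be a parallel orthonormal frame with $\Pi_sy=\dot\omega_s$. Let $R_s$ be the symmetric form $\langle R(\cdot,\dot\omega_s)\dot\omega_s,\cdot\rangle$ read in this frame. Its trace is $\Ric(\dot\omega_s,\dot\omega_s)\geq\kappa|y|^2$. Given $\xi,\eta\in\R^n$ and a smooth $h\colon[0,1]\to\R^n$ vanishing at both ends, put $J_s=\xi+s\eta+h_s$. (Only $h=0$ is needed here; general $h$ will be used for the equality cases.) By the second variation formula, the integral of the squared speed of the curve $s\mapsto\exp_{\omega_s}(\varepsilon\Pi_sJ_s)$ is
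\[
\ell_\varepsilon^2=|y+\varepsilon\eta|^2+\varepsilon^2I+o(\varepsilon^2),\qquad I=\int_0^1\bigl(|\dot h_s|^2-R_s(J_s,J_s)\bigr)\,ds .
\]
The endpoints $x_\varepsilon,z_\varepsilon$ of this curve are at distance at most $\ell_\varepsilon$. So $(x_\varepsilon,y_\varepsilon,z_\varepsilon)\in\Gamma$, where
\[
y_\varepsilon=\ell_\varepsilon\,\frac{y+\varepsilon\eta}{|y+\varepsilon\eta|}=y+\varepsilon\eta+\frac{\varepsilon^2I}{2|y|^2}\,y+o(\varepsilon^2).
\]
Note that $x_\varepsilon$ and $z_\varepsilon$ move along geodesics. At first order we get
\[
\Pi_0^*\nabla\phi_1(x)=\nabla\phi_2(y)=\Pi_1^*\nabla\phi_3(z)=:p .
\]
Dilating $y$ alone keeps us in $\Gamma$, so $\sigma:=-\langle p,y\rangle/|y|^2$ is non-negative. At second order we get
\begin{equation}\label{eq:QM}
Q(\xi,\eta,h):=S(\xi,\eta)+\sigma\int_0^1\bigl(R_s(J_s,J_s)-|\dot h_s|^2\bigr)\,ds\leq0 .
\end{equation}
Sum this over $(\xi,\eta,h)=(\alpha_ke_i,\beta_ke_i,0)$. Since $\int_0^1|\alpha+s\beta|^2\,ds=\frac{a^2+c^2}2-\frac{b^2}6$, the curvature terms add up to
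\[
\sigma\int_0^1|\alpha+s\beta|^2\,\Ric(\dot\omega_s,\dot\omega_s)\,ds\geq\sigma\theta|y|^2=-\theta\langle y,\nabla\phi_2(y)\rangle .
\]
Together with~\eqref{eq:trace}, this gives $L_1\phi_1+L_2\phi_2-L_3\phi_3\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $f_1,f_2$ and increasing $f_3$ preserves~\eqref{eq:hyp}. The conclusion at a given point of $\Gamma$ only involves the integrals of the $f_i$ against three fixed probability measures. By the Vitali--Carath\'eodory theorem we may thus assume, for some $\delta>0$, that $f_1,f_2$ are upper semicontinuous, compactly supported and at most $1-\delta$, and that $f_3$ is lower semicontinuous and at least $\delta$.

Let $\phi_i(s,\cdot)=a_i\Psi(P^i_sf_i)$ and define on $[0,t]\times\Gamma$
\[
D(s,x,y,z)=\phi_1(s,x)+\phi_2(s,y)-\phi_3(s,z).
\]
The functions $\phi_1,\phi_2,-\phi_3$ are bounded from above. They are upper semicontinuous, because the transition kernels are weakly continuous in time and space. Moreover $\phi_1$ and $\phi_2$ tend to $-\infty$ at infinity, uniformly in $s\leq t$. On $\Gamma$, the point $z$ stays bounded when $x$ and $y$ do. Hence $\{D\geq0\}$ is compact.

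Suppose that $D>0$ somewhere. For small $\varepsilon>0$ the function $D-\varepsilon s$ then has a positive maximum, and by~\eqref{eq:hyp} it is attained at some $s>0$. Near this point the $\phi_i$ are finite and smooth, and at this point $D>0$ and $\partial_sD\geq\varepsilon$. Lemma~\ref{lem:contact} applies there. Let $|p|$ be the common length of the gradients.

If $\Psi=\Phi^{-1}$, the identity $\Phi''(u)=-u\Phi'(u)$ gives
\[
\partial_s\phi_i=L_i\phi_i-\tfrac12\,\phi_i\,|\nabla\phi_i|^2,
\]
so that $\partial_sD\leq-\frac12D|p|^2\leq0$. If $\Psi=\log$ then $\partial_s\phi_i=L_i\phi_i+\frac{a_i}2|\nabla\phi_i|^2$, so that $\partial_sD\leq\frac12(a+b-c)|p|^2=0$. Both contradict $\partial_sD\geq\varepsilon$.
\end{proof}

The conclusion of Theorem~\ref{thm:main} has the same form as its hypothesis, so it can be iterated. For sets $\mathcal A,\mathcal B$ of paths in $E_1,E_2$, let $\mathcal A\oplus\mathcal B$ be the set of paths $w^3$ in $E_3$ for which there exist $w^1\in\mathcal A$ and $w^2\in\mathcal B$ with $(w^1_t,w^2_t,w^3_t)\in\Gamma$ at all times. In case (G) this is the pointwise product $\mathcal A\mathcal B$.

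\begin{thm}\label{thm:path}
Let $\Psi$ be as in Theorem~\ref{thm:main}, and let $X,Y,Z$ be diffusions with generators $L_1,L_2,L_3$ whose starting points form an element of $\Gamma$. If $\mathcal A,\mathcal B,\mathcal C$ are Borel sets of continuous paths on $[0,T]$ and $\mathcal A\oplus\mathcal B\subset\mathcal C$, then
\[
c\,\Psi\bigl(\prob(Z\in\mathcal C)\bigr)\geq a\,\Psi\bigl(\prob(X\in\mathcal A)\bigr)+b\,\Psi\bigl(\prob(Y\in\mathcal B)\bigr).
\]
\end{thm}
\begin{proof}
By inner regularity we may take $\mathcal A$ and $\mathcal B$ compact. Let $\mathcal A_k,\mathcal B_k$ be their restrictions to the times $jT/2^k$, $0\leq j\leq2^k$, and let $\mathcal C_k=\mathcal A_k\oplus\mathcal B_k$. These sets are compact. Their indicator functions satisfy the inequality in~\eqref{eq:hyp} whenever the three discrete paths form an element of $\Gamma$ at each time. By Theorem~\ref{thm:main}, this property persists when the last variable is integrated against the transition kernels. We integrate all the variables in turn. By the Markov property, we obtain the desired inequality with $\mathcal C$ replaced by the set $\mathcal C'_k$ of continuous paths whose restriction lies in $\mathcal C_k$.

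The sets $\mathcal C_k'$ decrease. If $w$ belongs to all of them, pick for each $k$ a pair in $\mathcal A\times\mathcal B$ witnessing this, and extract a uniformly convergent subsequence. As $\Gamma$ is closed, the limit shows that $w\in\mathcal A\oplus\mathcal B$. It remains to let $k\to\infty$.
\end{proof}

\begin{rems}
Inequality~\eqref{eq:ehrG} is Theorem~\ref{thm:main} in case (G), applied to indicators of compact sets and extended by inner regularity. For $G=\R^n$ it is Borell's theorem, with his optimal range of coefficients.

Case (M) contains two known sharp isoperimetric inequalities as limits. Let $\gamma$ be the standard Gaussian measure on $\R^n$. If $\kappa>0$ and $m$ is the normalized volume of $M$, letting $t\to\infty$ gives
\[
c\,\Phi^{-1}(m(A_r))\geq a\,\Phi^{-1}(m(A))+b\,\Phi^{-1}\bigl(\gamma\{|y|<r\sqrt\theta/b\}\bigr).
\]
For $a=c=1$ and $b\to0$ the last term tends to $r\sqrt\kappa$, and we recover the inequality of Bakry and Ledoux~\cite{bakry-ledoux}. If $\kappa=0$ and $M$ has asymptotic volume ratio $v>0$, then $(2\pi t)^{n/2}$ times the heat kernel tends to $1/v$, by~\cite{li}. Taking $\Psi=\log$, letting $t\to\infty$ and optimizing in $a,b$ gives
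\[
\mathrm{vol}(A_r)^{1/n}\geq\mathrm{vol}(A)^{1/n}+(v\,\mathrm{vol}\{|y|<1\})^{1/n}\,r,
\]
the integrated form of Brendle's inequality~\cite{brendle}.
\end{rems}

\section{Brunn--Minkowski inequality for the principal eigenvalue}\label{sec:eig}
In this section and the next one we take $\kappa=0$ in case (M), and we use the following notation. In case (G), $A$ and $B$ are non-empty open sets and $C=AB$. In case (M), $A$ is a non-empty open subset of $M$, $B=\{y\in\R^n:|y|<r\}$ and $C=A_r$. In the latter case $\lambda(B)^{-1/2}=r/j_n$, so the next statement is both~\eqref{eq:eigG} and~\eqref{eq:eigM}.

\begin{thm}\label{thm:eig}
We have $\lambda(C)^{-1/2}\geq\lambda(A)^{-1/2}+\lambda(B)^{-1/2}$.
\end{thm}
\begin{proof}
If $A$ or $B$ is the whole of a compact space, then so is $C$, and $\lambda(C)=0$. Otherwise, by approximation from the inside, we may assume that $A$ and $B$ are \emph{regular}, meaning bounded, connected, and with smooth non-empty boundary. Put
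\[
a=\lambda(A)^{-1/2},\qquad b=\lambda(B)^{-1/2},\qquad c=a+b .
\]
Let $u_1,u_2$ be the positive principal eigenfunctions of $A$ and $B$, with maximum $1$, extended by $0$. Define
\begin{equation}\label{eq:w}
w(z)=\max\left\{u_1(x)^{a/c}\,u_2(y)^{b/c}:(x,y,z)\in\Gamma\right\}.
\end{equation}
This is a maximum over $x\in\overline A$ alone: $y=x^{-1}z$ in case (G), and one may take $|y|=d(x,z)$ in case (M), since $u_2$ is then radially non-increasing. So $w$ is continuous and compactly supported, and $\{w>0\}=C$.

The heat semigroup dominates the Dirichlet semigroup, so $P^i_tu_i\geq\e^{-t/2}u_i$ for $i=1,2$. Theorem~\ref{thm:main} with $\Psi=\log$ yields, for $(x,y,z)\in\Gamma$,
\[
P_{c^2t}w(z)\geq\bigl(P^1_tu_1(x)\bigr)^{a/c}\bigl(P^2_tu_2(y)\bigr)^{b/c}\geq\e^{-t/2}\,u_1(x)^{a/c}\,u_2(y)^{b/c}.
\]
Thus $P_{c^2t}w\geq\e^{-t/2}w$. By the spectral theorem $w\in H^1$ and
\begin{equation}\label{eq:rayleigh}
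\int|\nabla w|^2=\lim_{s\to0}\frac2s\int w\,(w-P_sw)\leq\frac1{c^2}\int w^2 .
\end{equation}
The functions $(w-\varepsilon)_+$ have compact support in $C$ and converge to $w$ in $H^1$. Hence $w\in H^1_0(C)$ and $\lambda(C)\leq c^{-2}$.
\end{proof}

\begin{rems}
Small balls show that the constants are optimal on every $G$ and every $M$. If $\Ric\geq0$ and $A$ is regular, we can differentiate~\eqref{eq:eigM} at $r=0$ with Hadamard's formula. For the principal eigenfunction $u$ this gives
\[
\int_{\partial A}|\nabla u|^2\geq\frac2{j_n}\,\lambda(A)^{3/2}\int_Au^2,
\]
with equality for Euclidean balls.

Suppose that $G$ is compact. Lifting a subset of a quotient $G/H$ to $G$ does not change its eigenvalue, when $G/H$ has the quotient metric. So~\eqref{eq:eigG} also holds for $A\subset G$ and $B\subset G/H$, for instance for a set of rotations acting on a subset of the sphere.

Here is another consequence for compact $G$, with spectral gap $\lambda_1(G)$. If $k^2>\lambda(A)/\lambda_1(G)$ then $A^{2k}=G$. Indeed $\lambda(A^k)\leq\lambda(A)/k^2<\lambda_1(G)$, and the same holds for the isometric set $gA^{-k}$. By the min-max principle these two sets meet, for every $g$. An arc of length $\pi/k$ in the unit circle shows that the condition cannot be weakened.
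\end{rems}

In the proof of Lemma~\ref{lem:contact} the bracket in~\eqref{eq:QG} played no role, and the curvature in~\eqref{eq:QM} entered only through its trace. These two terms govern the equality cases.

\begin{thm}\label{thm:eq}
Assume that $A$ and $B$ are regular and that equality holds in Theorem~\ref{thm:eig}.

In case \emph{(G)}, $A$ and $B$ are unions of cosets of the commutator subgroup $G'$. In particular equality never occurs when $G$ is semisimple.

In case \emph{(M)}, $A_r$ is isometric to a Euclidean ball and $A$ is a concentric ball.
\end{thm}
\begin{proof}
We keep the notation of the previous proof. By~\eqref{eq:rayleigh}, $w$ minimizes the Rayleigh quotient of $C$. So $w$ is smooth in $C$ and $\Delta w=-c^{-2}w$. The functions $\phi_1=a\log u_1$, $\phi_2=b\log u_2$ and $\phi_3=c\log w$ then satisfy
\[
a_i^2\,\Delta\phi_i=-a_i\,(1+|\nabla\phi_i|^2).
\]
Let $z\in C$ and let $(x,y)$ achieve the maximum in~\eqref{eq:w}. Lemma~\ref{lem:contact} applies at $(x,y,z)$, and in its proof we may take $\alpha=(a,0)$ and $\beta=(b,0)$. The gradients have the same length and $c=a+b$, so~\eqref{eq:trace} vanishes.

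\emph{Case} (G). The numbers $Q(ae_i,be_i)$ are non-positive and add up to $0$. As $Q\leq0$, every pair $(a\zeta,b\zeta)$ lies in the kernel of $Q$. Pairing it with $(\xi,0)$ gives
\[
aS_1(\zeta,\xi)-cS_3(\zeta,\xi)=\tfrac b2\,\langle p,[\xi,\zeta]\rangle .
\]
The left side is symmetric in $(\xi,\zeta)$ and the right side is antisymmetric, so both vanish. Thus $\nabla w(z)$ is orthogonal to the coset $xG'y=zG'$. This holds wherever $w>0$. As $w$ is continuous and $G'$ is connected, $w$ is constant on cosets, and $CG'=C$.

Consequently $A(G'B)=C$, and Theorem~\ref{thm:eig} gives $\lambda(G'B)\geq\lambda(B)$. So $u_2$ minimizes the Rayleigh quotient of the connected open set $G'B\supset B$. It is therefore positive on this set, which means that $G'B=B$. The same argument applies to $A$.

\emph{Case} (M). By the product formula for Bessel functions,
\[
u_2(y)=\prod_{k\geq1}\bigl(1-|y|^2/r_k^2\bigr),\qquad y\in B,
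\]
for some numbers $r=r_1<r_2<\cdots$. So $\phi_2$ is radial with negative definite Hessian, and $\nabla\phi_2$ is a diffeomorphism from $B$ onto $\R^n$ commuting with orthogonal maps. We may thus define a smooth vector field on $C$ by
\[
V=(\nabla\phi_2)^{-1}(\nabla\phi_3),
\]
computed in any orthonormal frame. We claim that $\nabla V=\frac bc\,\mathrm{Id}$. Since $\Delta w<0$, the points where $\nabla w\neq0$ are dense in $C$, and it suffices to consider such a point $z$. There $y\neq0$, $d(x,z)=|y|$, $\sigma>0$ and $V(z)=\Pi_1y=\dot\omega_1$.

The numbers $Q(ae_i,be_i,0)$ are non-positive, and their sum is non-negative because $\Ric\geq0$. So every $(a\zeta,b\zeta,0)$ lies in the kernel of $Q$. Pairing it with $(0,0,h)$ gives
\[
\int_0^1(a+sb)\,R_s(\zeta,h_s)\,ds=0
\]
for all $\zeta$ and $h$, hence $R_s=0$. Pairing it with $(0,\eta,0)$ then gives $bS_2=cS_3$. In the frame $\Pi_1$ we get $\nabla V=S_2^{-1}S_3=\frac bc\,\mathrm{Id}$, as claimed.

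Let $o$ be a maximum point of $w$, so that $V(o)=0$. Let $(\rho_s)$ be a unit speed geodesic from $o$. As long as it stays in $C$ we have $V(\rho_s)=\frac bc\,s\dot\rho_s$. Integrating $\nabla\phi_3$ along it, we find
\[
w(\rho_s)=w(o)\,u_2\bigl(\tfrac bc\,s\,e_1\bigr).
\]
So the geodesic first leaves $C$ at time $cr/b=cj_n$. The map $\exp_o$ is injective on the open ball of radius $cj_n$, because $V(\rho_s)$ determines both $s$ and $\dot\rho_s$. Since $\nabla V$ is parallel, $R(\cdot,\cdot)V=0$. Hence Jacobi fields along $\rho$ are affine in a parallel frame, and $\exp_o$ is an isometry from this ball onto an open subset of $C$. The function $w$ vanishes on the boundary of this subset and $C$ is connected, so the subset is all of $C$.

Finally, the point $x=\exp_z(-V(z))$ belongs to $A$ for every $z\in C$. These points fill the concentric ball of radius $aj_n$, whose eigenvalue is $a^{-2}=\lambda(A)$. As in case (G), the connected set $A$ must coincide with this ball.
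\end{proof}

\section{Mean exit times}
Let $\tau_A(x)$ be the expected time at which a Brownian motion of speed $1$ started from $x$ leaves $A$. Up to a factor $2$ this is the torsion function of $A$. The following result is due to Borell~\cite{borell85} for convex subsets of $\R^n$. Its proof uses Lemma~\ref{lem:contact} with speeds that depend on the contact point.

\begin{thm}\label{thm:exit}
Let $A,B,C$ be as in Section~\ref{sec:eig}. If $(x,y,z)\in\Gamma$ with $x\in A$ and $y\in B$, then
\[
\sqrt{\tau_C(z)}\geq\sqrt{\tau_A(x)}+\sqrt{\tau_B(y)} .
\]
In particular, if $\Ric\geq0$, $x\in A$ and $d(x,z)<r$, then
\[
\sqrt{\tau_{A_r}(z)}\geq\sqrt{\tau_A(x)}+\sqrt{\bigl(r^2-d(x,z)^2\bigr)/n}\,.
\]
\end{thm}
\begin{proof}
As before, we discard the trivial case where $A$ or $B$ is a whole compact space. By monotone convergence it is enough to prove the inequality with $\tau_A,\tau_B$ replaced by $\tau_{A'},\tau_{B'}$, where $A',B'$ are regular domains with closures contained in $A,B$. Put $\phi_1=\sqrt{\tau_{A'}}$, $\phi_2=\sqrt{\tau_{B'}}$ and $\phi_3=\sqrt{\tau_C}$. On each component of $C$, the function $\tau_C$ is either identically infinite or a smooth positive solution of $\Delta\tau=-2$. So wherever $\phi_i$ is positive and finite,
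\[
\phi_i\,\Delta\phi_i=-(1+|\nabla\phi_i|^2).
\]
Suppose that $\phi_1+\phi_2-\phi_3$ has a positive maximum on the compact set $\Gamma\cap(\overline{A'}\times\overline{B'}\times E_3)$, attained at $(x,y,z)$. Then $z\in C$ and $\phi_3$ is smooth near $z$.

If $x\in\partial A'$, move $x$ inwards by $\varepsilon$. By Hopf's lemma $\phi_1$ increases by at least a constant times $\sqrt\varepsilon$. We can stay in $\Gamma$ by moving $z$ by at most $\varepsilon$, which changes $\phi_3$ by $O(\varepsilon)$. This is impossible at a maximum, so $x\in A'$. In the same way $y\in B'$.

Now apply Lemma~\ref{lem:contact} with $a=\phi_1(x)$, $b=\phi_2(y)$ and $c=a+b$. It gives
\[
-c\,(1+|p|^2)=a^2\Delta\phi_1+b^2\Delta\phi_2\leq c^2\Delta\phi_3=-\frac{c^2}{\phi_3(z)}\,(1+|p|^2).
\]
Hence $\phi_3(z)\geq c=\phi_1(x)+\phi_2(y)$, a contradiction.
\end{proof}

\section{Geodesic midpoints}\label{sec:mid}
We now justify the claim made in the introduction that the addition had to be changed.

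\begin{prop}
Assume that for all compact sets $A,B\subset M$, all $t>0$, all $x,y\in M$ and every midpoint $z$ of $x$ and $y$,
\[
P_t\mathbf 1_C(z)^2\geq P_t\mathbf 1_A(x)\,P_t\mathbf 1_B(y),
\]
where $C$ is the set of midpoints of minimizing geodesics from $A$ to $B$. Then $M$ has non-positive sectional curvature.
\end{prop}
\begin{proof}
Take $x,y,x',y'$ in a small convex ball, and let $z,z'$ be the midpoints of $x,y$ and of $x',y'$. Let $A,B$ be the closed balls of radius $\varepsilon$ about $x',y'$. By Varadhan's formula~\cite[Chapter~5]{hsu}, the heat kernel satisfies $-2t\log p_t\to d^2$ locally uniformly as $t\to0$. So $2\,d(z,C)^2\leq d(x,A)^2+d(y,B)^2$, and letting $\varepsilon\to0$,
\[
2\,d(z,z')^2\leq d(x,x')^2+d(y,y')^2 .
\]
Thus $2|J_0|^2\leq|J_{-s}|^2+|J_s|^2$ for small $s$ and every Jacobi field $J$ along a unit speed geodesic. Choose $J_0$ of unit length and normal to the geodesic, with $\dot J_0=0$. Then $|J_{\pm s}|^2=1-Ks^2+o(s^2)$, where $K$ is the corresponding sectional curvature. Hence $K\leq0$.
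\end{proof}

Under $\Ric\geq0$, a finite-time midpoint inequality of this form is therefore possible only on flat manifolds. This does not rule out a proof of the volume inequality of~\cite{cms} from Borell's formula, as asked in~\cite{lehec}, and we have not given one. It shows that such a proof cannot go through the same inequality for heat kernel measures, as Borell's does.

We close with a question. By Theorem~\ref{thm:eq}, non-commutativity makes~\eqref{eq:eigG} strict, and one would like to know by how much. On $SU(2)$, seen as the unit sphere $\mathbb S^3$, a ball of radius $r$ has eigenvalue $\pi^2/r^2-1$. Is it true that all non-empty open sets satisfy
\[
(1+\lambda(AB))^{-1/2}\geq\min\left\{1,\ (1+\lambda(A))^{-1/2}+(1+\lambda(B))^{-1/2}\right\}?
\]
Balls of all radii would then be extremal.

\end{document}
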